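\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Particular Case B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Particular Case D}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\bw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\hgt}{ht}

\title{The exact range of property $N_p^r$ for abelian and Kummer varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For high powers of an ample line bundle we determine exactly when property $N_p^r$ holds: on every complex abelian variety for $r\ge1$, and on every Kummer variety for odd $r$. Both results follow from a formula for the first syzygy of a given weight of a projective variety.
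\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex projective variety, $L$ a very ample line bundle and $B$ a line bundle on $X$. Over $S=\operatorname{Sym}H^0(L)$, the $p$-th term of the minimal free resolution of $\bigoplus_mH^0(B\otimes L^m)$ is
\[
\bigoplus_qK_{p,q}(X,B;L)\otimes S(-p-q).
\]
The elements of $K_{p,q}$ are the $p$-th syzygies of \emph{weight} $q$. Following Pareschi (\cite{Pa}), $L$ has \emph{property $N_p^r$} if $K_{i,q}(X,\OO_X;L)=0$ for $i\le p$ and $q\ge r+2$.

If $A$ is ample on an abelian variety, then $A^d$ has property $N_p^r$ when $(r+1)(d-1)>p+1$ (\cite{Pa}; see also \cite{PP}). On a Kummer variety, Tirabassi (\cite{Ti}) showed that $(r+1)d\ge p+2$ suffices, extending theorems of Sasaki, Khaled and Kempf. For $r=0$, Caucci (\cite{Ca}) improved this to $2d>p+2$. These conditions are sufficient only, and they leave open where $N_p^r$ first fails.

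The same question arises on any variety. Put $L_d=A^d\otimes P$, with $A$ ample and $P$ arbitrary, and let $c_q(d)$ be the least $p$ such that $K_{p,q}(X,B;L_d)\neq0$. For a smooth curve of genus $g\ge1$ and $B=\OO_X$, Green (\cite{Gr}) and Green--Lazarsfeld (\cite{GL}) found that $c_2(d)=\deg L_d-2g$ for large $d$. For smooth varieties of higher dimension, Ein--Lazarsfeld (\cite{EL}) and Park (\cite{P1,P2}) proved that $c_q(d)$ has order of growth $d^{q-1}$ for $2\le q\le\dim X$. Park asked whether it is eventually a polynomial (\cite[Question 5.5]{P2}).

We compute this function. Among the closed subschemes $Y\subseteq X$ of pure dimension $j$ with $H^j(Y,B|_Y)\ne0$, let $\HH_j$ be the set of those of least degree with respect to $A$.

\begin{thma}
Let $q\ge3$. Assume that $\HH_{q-1}$ is not empty and that its members are reduced. Then for all $d\gg0$
\[
c_q(d)=\min_{Y\in\HH_{q-1}}\bigl\{\chi(Y,L_d|_Y)-h^{q-1}(Y,B|_Y)\bigr\}-q+1 .
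\]
In particular $c_q(d)$ is eventually a polynomial in $d$.
\end{thma}

Neither $X$ nor $Y$ has to be smooth or Cohen--Macaulay. In the following situation the hypothesis is automatic.

\begin{thmb}
Suppose that $X$ has a finite morphism to an abelian variety, that $B=\OO_X$, and that $3\le q\le\dim X+1$. Then the formula holds, and $\HH_{q-1}$ is the set of $(q-1)$-dimensional subvarieties of least degree.
\end{thmb}

For abelian and Kummer varieties we obtain a necessary and sufficient condition.

\begin{thmc}
Let $1\le r<g$. Let $Z$ be an abelian variety of dimension $g$ or, if $r$ is odd, a Kummer variety of dimension $g$. Let $A$ be ample on $Z$. For $d\gg0$, the bundle $A^d$ has property $N_p^r$ if and only if
\[
p\le\chi(Y,A^d|_Y)-h^{r+1}(Y,\OO_Y)-r-2
\]
for every $(r+1)$-dimensional subvariety $Y\subseteq Z$ of least degree.
\end{thmc}

For $r\ge g$ the property holds for every $p$. We single out three explicit consequences.

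\begin{thmd}
In the situation of Theorem C, let $d\gg0$.
\begin{enumerate}
\item[(a)] If $Z$ is abelian, $N_p^r$ holds for $p\le d^{r+1}-r-3$. It fails for the next value of $p$ if and only if $A$ is principal on some abelian subvariety of dimension $r+1$.
\item[(b)] If $Z=X/\{\pm1\}$ is a Kummer variety and $A$ pulls back to $\mathcal A^2$, then $N_p^r$ holds for $p\le2^r(d^{r+1}+1)-r-3$. It fails for the next value if and only if $\mathcal A$ is principal on some abelian subvariety of $X$ of dimension $r+1$.
\item[(c)] If $(Z,A)$ is the polarized Jacobian of a very general curve, $N_p^r$ holds if and only if
\[
p\le\sum_{i=0}^{r+1}\binom gi(d-1)^i-\binom g{r+1}-r-2.
\]
\end{enumerate}
\end{thmd}

Our bound on $d$ is not effective. The proof does not cover $q=2$, nor non-reduced members of $\HH_{q-1}$. The second restriction is the reason for taking $r$ odd on Kummer varieties.

The main task is to produce a subscheme from a syzygy. We filter $H^0(L_d)$ by the order of vanishing along a hypersurface containing no curves of small degree, as in Castelnuovo's method, and repeat until we reach a finite scheme. From the leading term of the syzygy we then recover some $Y\in\HH_{q-1}$. If $Y$ were in general position with respect to the hypersurfaces, evaluation at general points, as in Green's vanishing theorem (\cite[(3.a.1)]{Gr}), would give the exact bound. But $Y$ depends on the hypersurfaces. We therefore let them move over $\PP^1$. A subscheme in special position has to move with them, and this forces the leading term to have a larger degree on $\PP^1$ than its construction allows.

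Section 2 collects background material. Section 3 contains a vanishing theorem, which builds on Park's method in \cite{P1}, and the two operations we perform along hypersurfaces. The theorems are proved in Section 4.

\subsubsection*{Notations}
Varieties are integral and projective.
\begin{itemize}
\item[$\diamond$] Replacing $A$ by a power and treating the residue classes of $d$ separately, we assume $X\subseteq\PP=\PP^N$ and $L_e=Q(e)$, with $Q$ a globally generated line bundle.
\item[$\diamond$] We put $V_e=H^0(L_e)$ and $M_e=\ker(V_e\otimes\OO_X\to L_e)$. We only use degrees $e\ge R$, where $R$ is so large that $L_e$ is very ample without higher cohomology, $Q^{-1}(e)$ is nef, and $H^0(Q)\otimes H^0(\OO_\PP(e))\to V_e$ is onto.
\item[$\diamond$] $\Omega_{k,e}$ is the kernel of the evaluation map of $\OO_{\PP^k}(e)$.
\item[$\diamond$] $\KK$ is an algebraic closure of $\CC(t)$, the function field of $\PP^1$.
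\end{itemize}

\section{Background Material}

\subsection{Koszul Cohomology}
Set $E(e,n)=\bw^{n-1}M_e\otimes L_e$, so that
\begin{equation}\label{eq:E}
0\to\bw^nM_e\to\bw^nV_e\otimes\OO_X\to E(e,n)\to0
\end{equation}
is exact. For $q\ge2$ and $d\gg0$ one has (\cite[Proposition 2.1]{P1})
\begin{equation}\label{eq:K}
K_{p,q}(X,B;L_d)=H^{q-1}\bigl(B\otimes E(d,p+q)\bigr).
\end{equation}
We call $E(e,n)$ a \emph{factor} of degree $e$ with $n$ \emph{points}. The sections coming from $\bw^nV_e$ are its \emph{frames}.

\subsection{Bounded Families}
We use the standard boundedness results of \cite{Gro}. Reduced equidimensional subschemes of bounded degree form a bounded family. Boundedness is preserved by kernels, cokernels, tensor products, $\mathcal Ext$ sheaves and torsion filtrations. In a bounded family, Serre's theorems hold uniformly and the associated subvarieties have bounded degree.

Call a hypersurface \emph{$\kappa$-free} if it contains no curve of degree less than $\kappa$. A curve imposes at least $\alpha+1$ conditions on forms of degree $\alpha$. Hence for $\alpha\gg0$ the hypersurfaces of degree $\alpha$ that are not $\kappa$-free have codimension at least $2$.

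We also need the theorems of Macaulay and Gotzmann (\cite[\S\S4.2--4.3]{BH}). If $f$ is the Hilbert function of a quotient $S/I$ of a polynomial ring and $f(s)\le s$, then $f(s+1)\le f(s)$. In case of equality, $S/(I_s)$ has Hilbert function $f(s)$ in all degrees $\ge s$.

\subsection{Heights}
An effective $l$-cycle $Y$ on $\PP_\KK$ spreads out to a cycle $\overline Y$ over a smooth projective curve, finite of some degree $m$ over $\PP^1$. Its \emph{height} is $\hgt Y=(\OO_\PP(1)^{l+1}\cdot\overline Y)/m$. It is additive and non-negative, and it equals the height of the Chow point of $Y$. Let $H\subset\PP\times\PP^1$ have bidegree $(a,\mu)$ and $\kappa$-free fibres, with $\kappa>\deg Y$ and $l\ge1$. Then $\overline Y\cap H$ is a proper intersection without vertical components, so
\begin{equation}\label{eq:bezout}
\frac{\hgt(Y\cdot H)}{\deg(Y\cdot H)}=\frac{\hgt Y}{\deg Y}+\frac\mu a .
\end{equation}

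\begin{lem}\label{lem:gap}
Let $\HH$ be a constructible subset of a Chow variety and $\mathbf S$ an affine space. Let $\mathfrak B\subseteq\HH\times\mathbf S$ be constructible, with no fibre over $\HH$ dense in $\mathbf S$. There are $\eta>0$ and $\lambda$ such that, for a general polynomial map $h(t)$ of degree $\lambda$ to $\mathbf S$, the condition $(Y,h(t))\in\mathfrak B(\KK)$ implies $\hgt Y\ge\eta$.
\end{lem}
\begin{proof}
By noetherian induction there are finitely many equations $\sum_\nu c_\nu(Y)h^\nu=0$, with the $c_\nu$ forms of a common degree $m\geq 1$ in the Chow coordinates, such that each point of $\mathfrak B$ satisfies one of them with some $c_\nu(Y)\ne0$. For $\lambda$ large, the monomials $h(t)^\nu$ that occur are linearly independent over $\CC$. Their bundle of relations on $\PP^1$ then has no sections, so it is a sum of negative line bundles. Hence the point $(c_\nu(Y))$ has height at least $1$, and $\hgt Y\ge1/m$.
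\end{proof}

\subsection{A Lemma on Tensors}
\begin{lem}\label{lem:tensor}
Let $U,W$ be finite-dimensional vector spaces and $\mathcal C\subseteq U\otimes W$ a subspace. Suppose that a non-zero tensor of $U\otimes W^{\otimes k}$ lies in $\mathcal C\otimes W^{\otimes(k-1)}$ for each choice of the distinguished copy of $W$. If $k\ge\dim U(\dim W)^2$, then $\mathcal C$ contains a non-zero tensor $u\otimes g$.
\end{lem}
\begin{proof}
The tensors with this property form an $\mathfrak S_k$-module whose constituents have at most $\dim W$ rows. So a non-zero one is symmetric in $m\ge k/\dim W$ of the copies of $W$. Contract the other copies. It follows that the cokernel of the matrix of linear forms
\[
(U\otimes W/\mathcal C)^\vee\otimes\operatorname{Sym}W^\vee\to U^\vee\otimes\operatorname{Sym}W^\vee
\]
is non-zero in degree $m$. If the conclusion failed, the minors of size $\dim U$ would vanish simultaneously only at the origin. They annihilate the cokernel, which would then be zero in degrees $\ge\dim U\dim W$.
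\end{proof}

\section{Kernel Bundles and Hypersurfaces}
The results of 3.1 and 3.2 hold over $\KK$ as well as over $\CC$.

\subsection{A Vanishing Theorem}

\begin{lem}\label{lem:res}
Let $T,W$ be varieties, $\OO(1)$ a very ample bundle on $W$, and $\mathcal J$ a coherent sheaf on $T\times W$, flat over $T$. Suppose that for $e\ge e_0$ the sheaf $\mathcal J(e)$ has no higher direct images on $T$, and let $F_e$ be its direct image. For each $i$ there is $\nu$ such that every $\bw^iF_d$, $d\ge e_0$, has a finite left resolution by sums of the bundles $\bw^iF_e$, $e_0\le e\le e_0+\nu$. The resolution is functorial in $\mathcal J$.
\end{lem}
\begin{proof}
The symmetric sections of $\OO(1,\dots,1)$ define a morphism $W^i\to\PP^\nu$. On $\PP^\nu$, the linear resolution of a power of the irrelevant ideal resolves $\OO(d)$ by sums of $\OO(e_0),\dots,\OO(e_0+\nu)$. Pull it back to $T\times W^i$ and tensor it with the $i$ pull-backs of $\mathcal J$. Then push forward by the K\"unneth formula and take anti-invariants.
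\end{proof}

\begin{lem}\label{lem:nef}
Let $\mathcal X\subset(\PP^1)^k\times\PP^{N-k}$ be a hypersurface of multidegree $(\alpha,\dots,\alpha)$ whose geometric fibres over $(\PP^1)^k$ contain no curve of degree less than $\kappa$. Put $e=\max(\alpha,\kappa)$ and $c_0=e^N$. For all $i$ and $d$, the $\mathbb Q$-twisted bundle
\[
\bw^i\Omega_{N-k,d}\otimes\OO(\alpha i,\dots,\alpha i;\,2i/\kappa+c_0)
\]
is nef on $\mathcal X$.
\end{lem}
\begin{proof}
Pull back to a smooth curve on which $\OO(0;1)$ has degree $D$ and $\OO(1,\dots,1;0)$ has degree $D'$. We may assume $D>0$. Put $\mu=2D/\kappa+\alpha D'$, and let $J_d\subseteq\Omega_{N-k,d}$ be the part of the Harder--Narasimhan filtration with slopes $\ge-\mu$. Let $\rho_d$ be the rank of the quotient. Since $J_d$ lies in a trivial bundle, the quotient has degree $\ge-dD$. Hence $\rho_d\le\kappa d/2$.

Multiplication by a linear form maps $J_d$ into $J_{d+1}$. So the generic fibres of the $J_d$ form a homogeneous ideal $J$, and the quotient by $J$ has Hilbert function $1+\rho_d$. As $\mu\ge\alpha D'$, the multiples of the equation of $\mathcal X$ lie in $J_e$. A curve in the zero locus of $J_e$ would therefore have degree $\ge\kappa$. This would give
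\[
1+\rho_e\ge\sum_{s=0}^e\min(s+1,\kappa)>1+\kappa e/2,
\]
which is impossible. Thus $J_e$ contains a regular sequence of length $N-k$, and $\rho_d\le c_0$ for all $d$.

All slopes of $\Omega_{N-k,d}$ are $\ge-D$, because $\Omega_{N-k,d}(1)$ is globally generated. So any $i$ slopes, counted with multiplicity, add up to at least $-i\mu-c_0D$. In characteristic zero this bounds the slopes of the $i$-th exterior power from below.
\end{proof}

\begin{prop}\label{prop:van}
Let $H$ be a union of $\kappa$-free hypersurfaces of degree $\alpha$, or let $H=\PP$ and $\kappa=\alpha=1$. There are constants $C=C(N)$ and $c=c(X,Q,\kappa,\alpha)$ with the following property. For $l\ge1$, define the \emph{cost} of $\bw^nM_e$ to be $2(N+1)e$ if $e<c$, and otherwise
\[
\min\Bigl\{2(N+1)e,\ \frac{Cn}{\kappa e^{l-1}}+c\Bigr\}.
\]
For every coherent sheaf $\F$ on $X$ supported in $H$ there is $b_0$ such that
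\[
H^k\Bigl(\F(b)\otimes Q^m\otimes\bigotimes_s\bw^{n_s}M_{e_s}\Bigr)=0\qquad(k\ge l,\ m\ge0)
\]
whenever $b$ exceeds the total cost by at least $b_0$. The number of tensor factors is arbitrary. If $H=\PP$, then $b_0$ is uniform for $\F$ in a bounded family.
\end{prop}

We refer to this as the \emph{case $(H,l)$} of the Proposition.

\begin{proof}
We may assume $l\le N$, and we allow any nef line bundle in place of $Q^m$. The last assertion follows from the case $\F=\OO_X$, by resolving $\F$ by line bundles.

\emph{Reductions.} The Koszul complex resolves $\bw^nM_e$ by sums of $L_e^{-1},L_e^{-2},\dots$, and only the first $N+1$ terms matter. As $L_e^{-1}(2e)$ is nef, this disposes of the terms with cost $2(N+1)e$.

For the others, $M_e$ is a direct summand of an extension of $M_Q(e)$ by $H^0(Q)\otimes\Omega_{N,e}$, where $M_Q$ is the kernel bundle of $Q$. Take $c$ so large that $M_Q(c)$ is nef. It is then enough to treat products of bundles $\bw^n\Omega_{N,e}$, with $e\ge2N,2\alpha$, tensored with tensor powers of $M_Q(c)$.

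\emph{A class of bundles.} Pull back by $\sigma:(\PP^1)^N\to\operatorname{Sym}^N\PP^1=\PP$. This is injective on cohomology. For each ordering of the $N$ lines, $\sigma$ factors through the spaces $(\PP^1)^k\times\PP^{N-k}$. Put $i_0=\kappa c_0$. On the support of $\sigma^*\F$, let $G$ be the direct sum of $M_Q(c)$ and of the bundles
\[
\bw^i\Omega_{N-k,e}\otimes\OO(\alpha i_0,\dots,\alpha i_0;3c_0),
\]
over all orderings, all $k$, all $i\le i_0$, and the finitely many $e$ given by Lemma \ref{lem:res}. It is nef by Lemma \ref{lem:nef}. If $H=\PP$, it is nef because $\Omega_{N-k,e}(1)$ is.

Let $\mathcal N$ be the smallest class of bundles that contains the products of a tensor power of $G$ with a nef line bundle, and is closed under summands, extensions and finite left resolutions. It is closed under tensor products. Every Schur power of $G$ is a summand of a symmetric power of $G^{\oplus\operatorname{rk}G}$. So Fujita's vanishing theorem (\cite[1.4.35]{La}) on the associated projective bundle gives $b_0$ such that
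\begin{equation}\label{eq:fujita}
H^{>0}\bigl(\sigma^*\F\otimes\OO(b_0,\dots,b_0)\otimes G'\bigr)=0\quad\text{for all }G'\in\mathcal N.
\end{equation}
Any $\bw^\nu$ is a summand of a product of $\lceil\nu/i_0\rceil$ exterior powers of order $\le i_0$. By Lemma \ref{lem:res}, for all $\nu$ and $e$,
\begin{equation}\label{eq:absorb}
\bw^\nu\Omega_{N-k,e}\otimes\OO\bigl(\alpha(\nu+i_0),\dots,\alpha(\nu+i_0);\lfloor3\nu/\kappa\rfloor+3c_0\bigr)\in\mathcal N.
\end{equation}

\emph{The filtration.} We use Park's sequence on $\PP^1\times\PP^{k-1}$ (\cite[\S3.1]{P1}), whose middle term is pulled back from $\PP^k$:
\begin{equation}\label{eq:park}
0\to\bigoplus\OO(-k,0)\to\Omega_{k,e}\to\OO(e)\boxtimes\Omega_{k-1,e}\to0 .
\end{equation}
We filter the bundles $\bw^n\Omega_{N,e}$ one at a time, in order of increasing $e$. Each graded piece of the part already treated will have the form $\OO(m_1,\dots,m_N)\otimes G'$ with $G'\in\mathcal N$. We record numbers $\beta$ and $g_1\ge\dots\ge g_{l-1}\ge0=g_l=\dots=g_N$ such that $m_k\ge\beta-g_k$ for a suitable ordering. At the start $\beta=b$ and all $g_k=0$.

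To treat the next bundle, apply \eqref{eq:park} repeatedly, using this ordering. A graded piece is described by integers $n=n_0\ge n_1\ge\cdots$. After $k$ steps there remains $\bw^{n_k}\Omega_{N-k,e}$, and $m_k$ has increased by at least $en_k-Nn_{k-1}$. Call $k$ \emph{bad} if
\[
g_k+Nn_{k-1}-en_k/2>0 .
\]
Stop at the $(l-1)$-st bad index (at once if $l=1$), or at $k=N$ if there are fewer bad indices; note that $n_N=0$.

Let $g'_s$ be the displayed quantity and $\nu_s$ the value of $n_k$ at the $s$-th bad index. Set both equal to $0$ if there is no such index, and put $\nu_0=n$. The $s$-th bad index is at least $s$, so
\[
g'_s\le g_s+N\nu_{s-1}-e\nu_s/2 .
\]
Now absorb the remaining $\bw^{\nu_{l-1}}$ into $G'$ by \eqref{eq:absorb}. On the lines already used, the spare half $en_k/2$ is at least $\alpha\nu_{l-1}$. So the new piece is described by the $g'_s$, sorted in decreasing order, and by
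\[
\beta'=\beta-3\nu_{l-1}/\kappa-c_1,\qquad c_1=\alpha i_0+3c_0 .
\]

Put $w_s=\frac6{\kappa e}(2N/e)^{l-1-s}$ and $\Psi=\beta-\sum_{s<l}w_sg_s$. The terms in $\nu_1,\dots,\nu_{l-1}$ cancel, and we find
\[
\Psi'\ge\Psi-c_1-\frac3\kappa\Bigl(\frac{2N}e\Bigr)^{l-1}n .
\]
Sorting the $g'_s$ can only increase $\Psi$, because $w_s$ increases with $s$. Passing to a larger $e$ can only increase it too. Hence, for suitable $C$ and $c$, we end with $\beta\ge\Psi\ge b_0$.

Thus at most $l-1$ of the $m_k$ are less than $b_0$. On $\PP^1$, any $\OO(m)$ with $m<b_0$ is the kernel of a surjection $\bigoplus\OO(b_0)\to\bigoplus\OO(b_0+1)$. By \eqref{eq:fujita}, no graded piece has cohomology in degree $\ge l$.
\end{proof}

\subsection{Lifting from a Hypersurface}
If a sheaf $\mathcal G$ has dimension $\le k$, a linear form on $H^k(\mathcal G)$ is a section of $\mathcal Ext^{N-k}(\mathcal G,\omega_\PP)$. Its \emph{support} is the scheme defined by its annihilator. The support of a non-zero form has pure dimension $k$. We write $\partial$ for the connecting map of restriction to a hypersurface. The use of Gotzmann's theorem below is in the spirit of \cite{BGM}.

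\begin{lem}\label{lem:lift}
Given a coherent sheaf $\F$ on $\PP$ and integers $l,\gamma\ge1$, there are $\kappa$ and $b$ such that the following holds for every $\kappa$-free hypersurface $H$ of large degree $a$. Let $Z\subseteq H$ have dimension $l-1$ and degree $\le\gamma a$. Let $u\ne0$ be a linear form on $H^{l-1}(\F(a)|_Z)$ with support $Z$. If $l=1$, assume that $u$ kills $H^0(\F(a))$.

Then $u$ is induced, through $\partial$, by a linear form $v$ on $H^l(\F|_Y)$ with support $Y$. No component of $Y$ lies in $H$, and $Z$ is defined in $Y\cap H$ by an ideal of finite length $\le b$.
\end{lem}
\begin{proof}
Let $\Gamma$ be a general zero-dimensional linear section of $Z$, and $f$ the first difference of its Hilbert function. As $\sum f\le\gamma a$, we have $f(s)\le5\gamma$ for some $s\in[a/4,a/2]$. By Macaulay's theorem $f$ is non-increasing from there on. If $f(a+5\gamma)>0$, then $f(s)=f(s+1)>0$ for some $s\ge a$. By Gotzmann's theorem, the forms of degree $s$ through $\Gamma$ then cut out a one-dimensional scheme of degree $\le5\gamma$. It lies in $H$, which is impossible for $\kappa>5\gamma$. So $f(a+5\gamma)=0$.

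For a general hyperplane section $Z'$ of $Z$ we have $h^l(\mathcal I_Z(s-1))\le h^l(\mathcal I_Z(s))+h^{l-1}(\mathcal I_{Z'}(s))$. Summing repeatedly, we obtain
\[
h^l(\mathcal I_Z(a-e))\le5\gamma(e+5\gamma)^l\qquad(0\le e\le a/2).
\]
Choose a surjection $\OO(-e_1)^{\oplus m}\to\F$, $e_1\ge0$. Multiplying $u$ by forms of degree $e$ embeds the degree $e$ part of the coordinate ring of $Z$ in the dual of a subspace of $H^l(\mathcal I_Z(a-e-e_1))^{\oplus m}$. Fix $e$ with
\[
5\gamma m(e+e_1+5\gamma)^l<\binom{e+l+1}{l+1}.
\]
The forms of degree $e$ through $Z$ then define a scheme $Y_0\supseteq Z$ of dimension $\le l$. It lies in a bounded family that does not depend on $H$.

Let $\mathcal G$ be the quotient of $\F|_{Y_0}$ by its largest subsheaf of dimension $<l$, and put $\mathcal D=\mathcal Ext^{N-l}(\mathcal G,\omega_\PP)$. The sheaves $\F|_{Y_0}$ and $\mathcal D/\OO v$, for $v\in H^0(\mathcal D)$, form a bounded family. For $\kappa$ large, $H$ contains none of their associated subvarieties of positive dimension. So $u$ descends to $\mathcal G(a)|_H$ and kills $H^{l-1}(\mathcal G(a))$. For $l\ge2$ this follows by dimension and Serre vanishing. For $l=1$ it follows because $H^0(\F(a))$ maps onto $H^0(\F(a)|_{Y_0})$.

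Hence $u=v\circ\partial$ for some $v\in H^0(\mathcal D)$. That is, $u$ is the class of $v$ in $\mathcal D/h\mathcal D$, where $h$ defines $H$. Let $Y$ be the support of $v$. Then $\OO_Z$ is the image of $\OO_{Y\cap H}$ in $\mathcal D/h\mathcal D$. The kernel of this map is isomorphic to the kernel of $h$ on $\mathcal D/\OO v$, which has bounded finite length.
\end{proof}

\subsection{Layers}
Let $H\subset X\times\PP^1$ be cut out by a form $h$ of bidegree $(a,\mu)$ that vanishes on no fibre. Let $G_e=\ker(V_e\otimes\OO\to L_e|_H)$. The bundle $D(e,i)=(\bw^iG_e)(H)$ is a \emph{layer} of degree $e$ with $i$ points. Locally $G_e$ is spanned by $M_e$ and $h\cdot v_0$, where $v_0\in V_e$ generates $L_e$. This gives exact sequences
\begin{gather}
0\to\bw^iV_e\otimes\OO\xrightarrow{\ h\ }D(e,i)\to(\bw^iM_e)(H)|_H\to0,\label{eq:a}\\
0\to D(e,i)\to\bw^iV_e\otimes\OO(H)\to E(e,i)(H)|_H\to0,\label{eq:b}\\
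0\to(\bw^iM_e)(H)\to D(e,i)\to E(e,i)\to0.\label{eq:c}
\end{gather}
The sections in \eqref{eq:a} are the \emph{frames} of the layer. On $H$ they induce a map $E(e,i)|_H\to D(e,i)|_H$. For the purposes of Proposition \ref{prop:van}, a factor $E(e,i)$ contributes a twist $e$. By \eqref{eq:c}, a layer with $e\ge a$ contributes a twist $a$. Each costs at most as much as $\bw^iM_e$.

\begin{lem}\label{lem:peel}
If $e-a\ge R$, then $E(e,n)$ has an increasing filtration by subbundles whose $i$-th graded piece, $0\le i<n$, is a quotient of
\[
E(e-a,n-i)\otimes D(e,i)\otimes\OO\bigl(0,-\mu(n-i)\bigr).
\]
Over $\KK$ the graded piece is a direct summand of this bundle. The image of a product of frames $\sigma'\otimes\sigma$ is, up to sign, the class of the frame $(\bw^{n-i}h)(\sigma')\wedge\sigma$.
\end{lem}
\begin{proof}
Multiplication by $h$ embeds $V_{e-a}\otimes\OO(0,-\mu)$ in $V_e\otimes\OO$, with quotient $\overline V$. It also embeds $M_{e-a}(0,-\mu)$ in $M_e$. The quotient of the latter is $\ker(\overline V\to L_e|_H)$, which is a quotient of $G_e$ and a summand of it over $\KK$. Take the induced filtration of $\bw^{n-1}M_e$. The assertion on frames follows by contracting $(\bw^{n-i}h)(\sigma')\wedge\sigma$ with the evaluation map, in the local basis above.
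\end{proof}

\section{Syzygies of Abelian and Kummer Varieties}

\subsection{Proof of Theorem A}
Put $j=q-1\ge2$ and $\HH=\HH_j$, and let $\gamma$ be the degree of the members of $\HH$. They are reduced, so $\HH$ is a bounded family, constructible in the Chow variety. In particular the minimum in the Theorem is taken over finitely many polynomials. By specialization, the least degree is still $\gamma$ over $\KK$, and the hypothesis still holds there.

For $Y\in\HH$ put $W_Y=H^j(B|_Y)^\vee=H^0(\omega_Y\otimes B^{-1})$ and $w(Y)=\dim W_Y$. By minimality of the degree, no non-zero element of $W_Y$ vanishes on a component of $Y$. By \eqref{eq:K}, we must show that the least $n$ with $H^j(B\otimes E(d,n))\ne0$ is the minimum of $\chi(L_d|_Y)-w(Y)+1$.

\medskip\noindent\textbf{Step 1:} \textit{Non-vanishing.}
Fix $Y\in\HH$. Put $w=w(Y)$ and $n=\chi(L_d|_Y)-w+1$, and let $M'$ be the kernel bundle of $L_d|_Y$. Then $\bw^{n-1}M'\otimes L_d\simeq(\bw^{w-1}M')^\vee$ is a summand of $E(d,n)|_Y$.

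Embed $\omega_Y\otimes B^{-1}$ in $L_d|_Y$, and let $s_1,\dots,s_w$ be the images of a basis $v_1,\dots,v_w$ of $W_Y$. Then
\[
\sum_k(-1)^ks_1\wedge\dots\wedge\widehat{s_k}\wedge\dots\wedge s_w\otimes v_k
\]
is a non-zero section of $\bw^{w-1}M'\otimes\omega_Y\otimes B^{-1}$. By duality $H^j(B\otimes E(d,n)|_Y)\neq0$. Since $n=O(d^j)$, the case $(\PP,j+1)$ of Proposition \ref{prop:van} gives $H^{j+1}(\mathcal I_Y\otimes B\otimes E(d,n))=0$. Hence $H^j(B\otimes E(d,n))\ne0$.

\medskip
From now on suppose, for a contradiction, that for arbitrarily large $d$ there is $n$ with
\begin{equation}\label{eq:hyp}
H^j(B\otimes E(d,n))\ne0,\qquad n\le\chi(L_d|_Y)-w(Y)\ \text{ for all }Y\in\HH .
\end{equation}
``Bounded'' will mean bounded independently of $d$.

\medskip\noindent\textbf{Step 2:} \textit{Descent to a finite scheme.}

\emph{The hypersurfaces.} We use divisors $H_j,\dots,H_1,H_0$ in $\PP\times\PP^1$. The divisor $H_l$ is a sum of $a_l/\alpha_l$ hypersurfaces of bidegree $(\alpha_l,\lambda)$, with $\lambda$ replaced by $0$ when $l=0$. All their coefficients are algebraically independent over a countable field $k_0$ of definition of $X,Q,B$. We take $\alpha_l\ge\max w(Y)$, and so large that all fibres of $H_l$ are $\kappa_l$-free.

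Over $\KK$ the components are independent generic hypersurfaces over $k_0$, whatever $\lambda$ is. So constants attached to the fibre over $\KK$ do not depend on $\lambda$, and are unchanged when the components of an $H_l$ are permuted.

We choose constants $C'_l,\kappa_l,\alpha_l,a_l$, in this order, for $l=j,\dots,1$. Then we choose $\lambda$, and finally the constants for $l=0$. Each is large in terms of the previous ones, and we drop the index $l$ when it is clear. Put
\[
\delta=\frac1{100(N+1)},\qquad X_j=X\times\PP^1,\qquad X_{l-1}=X_l\cap H_l\ \ (l\ge2),\qquad X_0=X_1\cap H_0 .
\]
Let $\pi$ be the projection to $\PP^1$. Cohomology groups of sheaves on $X_l$ are taken on the generic fibre.

\emph{Defects.} For $Y\in\HH$ put $\chi_j(e)=\chi(L_e|_Y)$ and $\chi_{l-1}(e)=\chi_l(e)-\chi_l(e-a_l)$. Let $Y_l$ be the section of $Y$ by general hypersurfaces over $\CC$, of the same shape as the fibres of $H_j,\dots,H_{l+1}$. It is reduced by Bertini's theorem. Take $R_j\ge R$ large and $R_{l-1}=R_l+a_l$. Then for $e\ge R_l$ the space $V_e$ maps onto $H^0(L_e|_{Y_l})$, which has dimension $\chi_l(e)$.

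At level $l$, the \emph{defect} at $Y$ of a factor $E(e,m)$ is $\max(\chi_l(e)-m,0)$. That of a layer $D(e,i)$ along $H_l$ is $\max(\chi_{l-1}(e)-i,0)$.

\emph{Classes.} Let $\F$ be a bundle on $X_l$, let $\Theta\subseteq H^l(\F)$ be a subspace, and let $\mathbf P$ be a tensor product of factors and layers. A \emph{class of degree $\Delta$} is a non-zero map
\[
T:R^l\pi_*(\F\otimes\mathbf P)\to\OO_{\PP^1}(\Delta)
\]
that kills the products of $\Theta$ with frames of all the terms of $\mathbf P$.

For $l=j,\dots,1$ we construct a class on $\F_l\otimes\mathbf P_l$, with subspace $\Theta_l$, such that:
\begin{enumerate}
\item[(i)] $(\F_l,\Theta_l)$ belongs to a finite list independent of $d$;
\item[(ii)] $\mathbf P_l$ is a product of factors $E(e,m)$ with $R_l\le e\le d$ and $m\le C_le^l$, where $C_l$ is a constant;
\item[(iii)] boundedly many of these factors are \emph{marked}, and the others have degree $\ge\sqrt d$; if $l<j$, some unmarked factor has degree $\ge(1-2(j-l)\delta)d$;
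\item[(iv)] for every $Y\in\HH$, the defects of the marked factors and of the factors absorbed into $\F_l$ at earlier levels add up to at least $w(Y)$.
\end{enumerate}
By \eqref{eq:hyp} we can start with $\F_j=B$, $\Theta_j=0$, $\Delta=0$ and the single marked factor $E(d,n)$.

\emph{Peeling.} We treat the factors of $\mathbf P_l$ one after another, beginning with one of degree $\ge d/2$. Apply Lemma \ref{lem:peel} along $H_l$, and take the first step of the filtration on which $T$ is non-zero. We check below that $R^{l+1}\pi_*$ vanishes on all graded pieces. So $T$ induces a class in which $E(e,m)$ is replaced by $E(e-a,m-i)\otimes D(e,i)$. Its degree has increased by
\begin{equation}\label{eq:inc}
(m-i)\,a\lambda/\alpha .
\end{equation}
Repeat with $E(e-a,m-i)$ until the degree is less than $R_l+a$. The factor left at the end is a \emph{bottom}.

To \emph{discard} a term of $\mathbf P$ means to compose $T$ with one of its frames, chosen so that the result is non-zero. This does not change $\Delta$. By \eqref{eq:a}, a layer can be discarded if $H^l$ vanishes when the layer is replaced by $(\bw^iM_e)(a)|_{H_l}$. By \eqref{eq:E}, a bottom can be discarded if $H^{l+1}$ vanishes when it is replaced by $\bw^mM_e$.

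Call a layer \emph{heavy} if $i>C'ae^{l-1}$. We discard heavy layers as they appear. We also discard every bottom, unless it comes from a marked factor and has positive defect at some $Y$.

These operations are justified by the cases $(H_l,l)$ and $(\PP,l+1)$ of Proposition \ref{prop:van}. In both cases, for $\kappa$, $a$ and $d$ large:
\begin{itemize}
\item an untouched factor of degree $e\ge\sqrt d$ costs at most $\delta e$;
\item a layer that is not heavy costs at most $a/4$;
\item the factor being treated and the newest layer have at most $C_ld^l$ points, so each costs at most $2(N+1)\delta d$ (use the first bound in the definition of cost if the degree is less than $\delta d$, and the second otherwise);
\item the remaining terms are bounded in number, and cost $O(\sqrt d)$.
\end{itemize}
Take $C'\ge C_l\delta^{-l}$. Then the first factor produces at most $\delta d/a$ heavy layers of degree $\ge\delta d$. So its descendants always carry a twist of at least $(1/2-2\delta)d-O(1)$. The total twist therefore exceeds the total cost by at least $d/10$ throughout, which gives the required vanishings. The vanishing of $R^{l+1}\pi_*$ holds on all of $\PP^1$: resolve $\F_l$ by line bundles $\OO(-b,-b')$ and use \eqref{eq:c} to reduce to external products.

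\emph{Marking.} By telescoping, the defect of a factor is at most the sum of the defects of its layers and its bottom. For $C'$ large, heavy layers have defect zero. For each of the finitely many polynomials $\chi_j$, consider the layers of positive defect that come from marked factors. Mark $\max w(Y)$ of them, or all of them if there are fewer. This preserves (iv). Then discard the unmarked layers of degree less than $\sqrt d$.

Let $\F_l^+$ be the product of $\F_l$ with the bottoms that were kept. Let $\Theta_l^+\subseteq H^l(\F_l^+)$ be spanned by the products of $\Theta_l$ with their frames.

A kept bottom of degree $e$ has $O(e^l)$ points, with a constant independent of $a$. So in the case $(\PP,l+1)$ its cost is bounded independently of $a$. Using \eqref{eq:E} for one bottom at a time, and then Serre vanishing, we get for $a$ large
\begin{equation}\label{eq:serre}
H^l(\F_l^+(a))=0,\qquad H^l(\mathcal I_{Y_l}\otimes\F_l^+(a))=0 .
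\end{equation}
The first equality holds over $\KK$. Both hold for the same bundles built from general hypersurfaces over $\CC$, uniformly in $Y\in\HH$.

\emph{Descent.} Let $l\ge2$, and let $D_0$ be any remaining layer. We claim that all the other layers could be discarded. Filter $\OO_{H_l}(a)$ by sheaves $\OO_{H'}(b)$, where $b\ge0$ and $H'$ is a component of $H_l$. In the case $(H',l)$, the presence of $D_0$ makes the twist exceed the cost by $a/2-O(1)$. Neither this $O(1)$ nor the constant $b_0$ of $\F_l|_{H'}$ depends on $a$. This proves the claim.

Write $E_0$ for the factor with the same indices as $D_0$, and put
\[
\F_{l-1}=\F_l^+(H_l)|_{X_{l-1}},\qquad\Theta_{l-1}=\partial^{-1}(\Theta_l^+).
\]
By \eqref{eq:b} and \eqref{eq:serre}, the connecting map $H^{l-1}(\F_{l-1}\otimes E_0)\to H^l(\F_l^+\otimes D_0)$ is onto.

Now keep all the layers. Compose $T$ with the connecting map of \eqref{eq:b} for $D_0$, and with the maps $E(e,i)|_{H_l}\to D(e,i)|_{H_l}$ for the other layers. We obtain a class of the same degree on $\F_{l-1}\otimes\mathbf P_{l-1}$, where $\mathbf P_{l-1}$ has one factor $E(e,i)$ for each layer $D(e,i)$. It is non-zero by the claim. Conditions (i)--(iv) hold with $C_{l-1}=C'_la_l$.

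\emph{The last level.} At level $1$ we proceed in two stages.

First peel only the marked factors, along $H_1$. The necessary twist is supplied by the unmarked factor in (iii). Mark as above and discard all unmarked layers. By Lemma \ref{lem:res} and the case $(\PP,2)$, each marked layer $D(e,i)$ can be replaced by a layer $D(e',i)$ with $e'\ge R_1+a_1$ bounded. Its defect does not change. Let $\F'$ be the product of $\F_1^+$ with these layers, and let $\Theta'$ be spanned by the products of $\Theta_1^+$ with their frames. The pair $(\F',\Theta')$ belongs to a finite list.

Then peel all the unmarked factors along $H_0$, working on $X_1$ in cohomological degree $1$, and descend as above. We get a class $T$ on
\[
\F_0\otimes\bigotimes_sE(e_s,i_s),\qquad\F_0=\F'(H_0)|_{X_0},\qquad\Theta_0=\partial^{-1}(\Theta'),
\]
with $e_s\ge\sqrt d$ and $i_s$ bounded. It stays non-zero when all factors but one, say $E_*$, are replaced by suitable frames.

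\medskip\noindent\textbf{Step 3:} \textit{Subschemes in general position.}
Let $\mathbf S$ be the space of equations of the components of $H_j,\dots,H_1$, regarded as hypersurfaces of $\PP$. For each entry of our finite list, the recipe of Step 2 defines $(\F',\Theta')$ for general $h\in\mathbf S$.

\begin{lem}\label{lem:count}
Fix $Y\in\HH$. For general $h$, the map $\Theta'\to H^1(\F'|_{Y_1})$ is onto.
\end{lem}
\begin{proof}
Otherwise there is a non-zero $v:\F'\to\omega_{Y_1}$ that kills $\Theta'$. We contract $v$ with suitable frames and lift it to $Y$.

\emph{Layers.} For a marked layer, $V_e$ maps onto the sections of $L_e$ on the reduced scheme $Y_1\cap H_1$. So $D(e,i)|_{Y_1}$ is a direct sum of bundles $\OO(\Gamma)$, where $\Gamma\subseteq Y_1\cap H_1$ omits at most $i$ points. The canonical section of each summand is a frame. Contracting with such frames, we get a non-zero map $\F_1^+\to\omega_{Y_1}$. It vanishes on a divisor supported on $Y_1\cap H_1$, whose degree is at least the total defect of the marked layers.

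\emph{Bottoms.} Let $E(e,m)$ be a bottom of level $l$. On $Y_l$ it is a sum of the analogous bundles for the complete series $V=H^0(L_e|_{Y_l})$, with $m'\le m$ points. Choose a summand on which $v\ne0$, and put $k=\chi_l(e)-m'$. For $k$ points imposing independent conditions on $V$, the wedge of a basis of the sections through them is a frame that vanishes at those points. As the points vary, these frames span $\bw^{m'}V$. So some contraction of $v$ is non-zero and vanishes at $k$ points, which may be taken general on suitable components of $Y_l$. The number $k$ is at least the defect.

\emph{Lifting.} Let $u:\F_{l-1}\to\omega_{Y_{l-1}}$ kill $\Theta_{l-1}$. Then it kills $H^{l-1}(\F_l^+(a))$, which maps onto $H^{l-1}(\F_l^+(a)|_{Y_l})$ by \eqref{eq:serre}. So $u$ is the restriction, by adjunction, of a map $\F_l^+\to\omega_{Y_l}$. This map kills $\Theta_l^+$, because $\partial$ maps onto $H^l(\F_l^+)$ by \eqref{eq:serre}.

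Alternating the last two operations, we reach a non-zero element of $W_Y$. It vanishes on the divisor on $Y_1$ and at all the general points chosen. By (iv), these are at least $w(Y)$ conditions.

It remains to see that they force the element to be zero. Since $\alpha_l\ge w(Y)$, each component of $Y_l$, $l\ge1$, contains $w(Y)$ general points of a component of $Y$. So no non-zero element of $W_Y$ vanishes on it. For the same reason, any set of at most $w(Y)$ points of $Y_1\cap H_1$ is general on the components of $Y_1$ containing them. In characteristic zero, a general point of a curve, taken with multiplicity $m$, imposes $m$ conditions on a space of sections of dimension $\ge m$. So each of our conditions lowers the dimension by one, until it is zero.
\end{proof}

Let $\mathfrak B\subseteq\HH\times\mathbf S$ be the constructible set where the map of Lemma \ref{lem:count} is defined and is not onto, for some entry of the list. We now fix $\lambda$ and $\eta$ by Lemma \ref{lem:gap}. They do not depend on $H_0$.

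\medskip\noindent\textbf{Step 4:} \textit{Recovering a subscheme.}
Put
\[
a=a_0,\qquad\gamma_1=\gamma a_j\cdots a_2,\qquad n_0=\gamma_1a,\qquad\rho=\sum_{l=2}^j\lambda/\alpha_l .
\]
Let $b$ be the constant of Lemma \ref{lem:lift} for $(\F',1,2\gamma_1)$, and put $\varepsilon=b/a$. This is as small as we please.

Let $\varpi:X^i\to\operatorname{Sym}^iX$ be the quotient map, and let $\mathcal S$ be the anti-invariant part of $\varpi_*\OO$. On $X\times X^i$, let $\mathcal I$ be the product of the ideals of the diagonals $x=x_k$. Let $\mathcal E$ be the anti-invariant part of $(1\times\varpi)_*(\OO/\mathcal I)$. It is a quotient of $\OO_X\boxtimes\mathcal S$, finite over $\operatorname{Sym}^iX$. If $L_e^{(i)}$ is the descent of $L_e^{\boxtimes i}$, then
\[
H^0(\mathcal S\otimes L_e^{(i)})=\bw^iV_e,\qquad \mathrm{pr}_{X*}(\mathcal E\otimes L_e^{(i)})=E(e,i).
\]

A \emph{group} is a set of $k$ of the final factors, other than $E_*$, with the same number $i\le n_0+a/2$ of points. Take the product of the $k+1$ symmetric powers attached to a group and to $E_*$, over $\CC(t)$. On it, let $\mathcal R$ be the cokernel of the map from $\Theta_0\otimes\boxtimes\,\mathcal S$ to the direct image of $\F_0\otimes\bigotimes\mathcal E$. There are finitely many possibilities for $\mathcal R$, and all degrees $e_s$ are large. By the K\"unneth formula and Serre vanishing, once frames are inserted for the other factors, $T$ factors through
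\begin{equation}\label{eq:R}
H^0\bigl(\mathcal R\otimes\boxtimes_sL_{e_s}^{(i_s)}\bigr).
\end{equation}

\begin{lem}\label{lem:height}
There is $k_1$, independent of $k$ and $d$, with the following property. Let $k>k_1$, and let $(z_*,z_1,\dots,z_k)$ be a $\KK$-point of the support of $\mathcal R$. Then $i\ge n_0-b$, and all but at most $k_1$ of the cycles $z_s$ satisfy
\[
\hgt z_s\ge(1-\alpha_0\varepsilon)\,n_0\,(\rho+\eta/\gamma).
\]
\end{lem}
\begin{proof}
A non-zero linear form on the fibre of $\mathcal R$ is a tensor in $U\otimes\mathcal S_{z_*}^\vee\otimes\bigotimes\mathcal S_{z_s}^\vee$. Here $U$ is the space of linear forms, killing $\Theta_0$, on the restriction of $\F_0$ to the scheme-theoretic support of $\mathcal E_{z_*}$. All these spaces have bounded dimension.

Write $z_s=z_s'+z_s''$, where $z_s'$ is the part supported on $z_*$. Near the support of $z_*$ we have $\mathcal E_{z_s}=\mathcal E_{z_s'}\otimes\mathcal S_{z_s''}$. There are boundedly many possibilities for $z_s'$. So, apart from boundedly many indices, each value $z'$ occurs often enough to apply Lemma \ref{lem:tensor}, after contracting the other spaces. We obtain $0\ne u\in U$ and $0\ne g\in\mathcal S_{z'}^\vee$ such that $u\otimes g$ factors through $\F_0\otimes\mathcal E_{z'}$.

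Let $x$ have multiplicity $m$ in $z'$. After contracting at the other points, the Koszul relation in $\mathcal E$ gives
\[
\sum_{\nu=0}^m(-1)^\nu g(f_0\wedge\dots\wedge\widehat{f_\nu}\wedge\dots\wedge f_m)\,f_\nu u_x=0
\]
for all local functions $f_\nu$. Choose $f_1,\dots,f_m$ with $g(f_1\wedge\dots\wedge f_m)\ne0$. It follows that $\OO u_x$ has length $\le m$. So the cycle of the support $Z$ of $u$ is at most $z'$.

By Lemma \ref{lem:lift}, $u$ comes from a map $v:\F'\to\omega_\Gamma$, where $\Gamma\subseteq X_1$ is a curve. The scheme $Z$ has colength $\le b$ in $\Gamma\cap H_0$. Thus $a\deg\Gamma\le i+b$, and $\deg\Gamma\le\gamma_1$. The map $v$ kills $\Theta'$ because $\partial$ is onto.

As $\kappa_1>\gamma_1$, no component of $\Gamma$ lies in $H_1$. So the frames generate the marked layers generically on $\Gamma$, and some contraction of $v$ is a non-zero map $\F_1\to\omega_\Gamma$ that kills $\Theta_1$. Now, for $l=2,\dots,j$, contract the bottoms of level $l$ with frames and apply Lemma \ref{lem:lift} to $\F_l$ and $H_l$. Each lifting divides the degree of the support by $a_l$, and each contraction can only lower it.

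We end with a scheme $Y$ of pure dimension $j$ and degree $\le\gamma$, with $H^j(B|_Y)\ne0$. So $Y\in\HH(\KK)$, and equality holds at every stage. That is, $\deg\Gamma=\gamma_1$, and $\Gamma$ is the pure one-dimensional part of $Y\cap H_j\cap\dots\cap H_2$. In particular $i\ge n_0-b$.

The map $v$ shows that $(Y,h(t))\in\mathfrak B(\KK)$. Hence $\hgt Y\ge\eta$. By \eqref{eq:bezout}, each of the $a/\alpha_0$ components of $H_0$ cuts on $\Gamma$ a cycle of height at least $\alpha_0\gamma_1(\rho+\eta/\gamma)$. The cycle of $Z$ contains the sum of all but at most $b$ of these cycles.
\end{proof}

\noindent\textbf{Step 5:} \textit{Conclusions.}
We estimate the degree $\Delta$ of $T$ in two ways.

A final factor is determined by the amounts $x_j,\dots,x_2,x_0$ by which the degree dropped during the successive peelings. Let
\[
I=\Bigl\{(x_j,\dots,x_2,x_0):x_l\in a_l\mathbb N,\ \textstyle\sum x_l\le d\Bigr\},\qquad e(x)=d-\textstyle\sum x_l .
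\]
Then $n_0|I|\sim\gamma d^j/j!$, so $n\le(1+o(1))n_0|I|$. The average over $I$ of each $x_l$, and of $e(x)$, is asymptotic to $d/(j+1)$.

The indices with $e(x)<\sqrt d$ number $o(|I|)$. Those descending from a marked factor of level $1$ number $O(d)$, which is $o(|I|)$ because $j\ge2$. Every other index belongs to a final factor or descends from a heavy layer. If the constants $C'_l$ are large, a heavy layer of degree $\ge\sqrt d$ has at least $2n_0$ points for each index descending from it. Indeed, at level $l\ge2$, $n_0$ times the number of these indices is asymptotic to $\gamma a_j\cdots a_le^{l-1}/(l-1)!$.

Call a final factor \emph{tight} if it has between $n_0-b$ and $n_0+a/2$ points. By \eqref{eq:R} and Lemma \ref{lem:height}, only boundedly many final factors have fewer than $n_0-b$ points. Counting points, we find that at least $(1-2\varepsilon-o(1))|I|$ indices belong to tight factors. Select $n_0-b$ points in each tight factor. At most $(3\varepsilon+o(1))n_0|I|$ points are left over.

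\emph{Upper bound.} By \eqref{eq:inc}, a point in the factor of index $x$ contributes $\sum_{l\ge2}x_l\lambda/\alpha_l$ to $\Delta$. Any point contributes at most $\rho d$ at the levels $l\ge2$. The peeling along $H_1$ contributes $O(d^2)$, and that along $H_0$ contributes nothing. Therefore
\begin{equation}\label{eq:upper}
\Delta\le\rho\Bigl(\frac1{j+1}+3\varepsilon+o(1)\Bigr)n_0|I|d .
\end{equation}

\emph{Lower bound.} Fix $k>k_1/\varepsilon$ (we may assume $b\ge1$). Sort the tight factors by number of points and then by degree, and divide them into groups of $k$ consecutive factors. Boundedly many are left out.

For a group, let $\mathcal Z\subseteq(\operatorname{Sym}^iX)^k\times\PP^1$ be the closure of the subscheme of the generic fibre defined by the functions that annihilate $\mathcal R$. Let $F$ be the class of a fibre over $\PP^1$, and put
\[
\theta=(1-\varepsilon)(1-\alpha_0\varepsilon)\,n_0\,(\rho+\eta/\gamma).
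\]
By Lemma \ref{lem:height}, the class $\OO(1,\dots,1)-\theta'F$ is nef on $\mathcal Z$ for some $\theta'>k\theta$. So $\OO(1,\dots,1)-k\theta F$ is ample on $\mathcal Z$.

Let $\mathcal V$ be the direct image on $\PP^1$ of the restriction of $\boxtimes_s(\mathcal S\otimes L_{e_s}^{(i)})$ to $\mathcal Z$. By Serre vanishing, $\mathcal V$ is a quotient of $\bigotimes_s\bw^iV_{e_s}\otimes\OO$. By Fujita's theorem, $\mathcal V(-\lfloor k\theta e\rfloor)$ is globally generated, where $e$ is the least degree in the group.

By \eqref{eq:R}, the restriction of $T$ to frames factors through $\mathcal V$, and this holds for every group. So $T$ gives a non-zero map
\[
\pi_*(\F_0\otimes E_*)\otimes\bigotimes_{\text{groups}}\mathcal V\longrightarrow\OO(\Delta).
\]
The first sheaf is the direct image of one of finitely many sheaves on a product $\operatorname{Sym}^iX\times\PP^1$, twisted by $L_e^{(i)}$. So it is globally generated after a bounded twist. Because the groups are sorted, replacing each degree by the least degree in its group changes the sum of the degrees by $O(d)$. Hence
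\begin{equation}\label{eq:lower}
\Delta\ge\theta\Bigl(\frac1{j+1}-2\varepsilon-o(1)\Bigr)|I|d .
\end{equation}

The numbers $\rho$, $\eta$, $\gamma$, $\alpha_0$ and $b$ were fixed before $a$. For $a$ large, $\varepsilon$ is small, and \eqref{eq:upper} and \eqref{eq:lower} are incompatible as $d\to\infty$. So \eqref{eq:hyp} is impossible, and Theorem A is proved.\qed

\subsection{Proof of Particular Case B and Theorem C}
Let $Y$ be a variety of dimension $j$ with a finite map to an abelian variety $X$. Some invariant $j$-form on $X$ has non-zero pull-back to a resolution $\widetilde Y$. By Hodge symmetry, $H^j(\OO_X)\to H^j(\OO_{\widetilde Y})$ is non-zero. Hence so is $H^j(\OO_X)\to H^j(\OO_Y)$.

If $Y$ is a subvariety of $X/\{\pm1\}$ with reduced preimage $Y'$, then $H^j(\OO_Y)$ is the invariant part of $H^j(\OO_{Y'})$. For $j$ even it contains the image of $H^j(\OO_X)$, so it is again non-zero.

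In both situations, every $j$-dimensional subvariety has $H^j(\OO_Y)\ne0$. A pure subscheme of least degree is therefore integral, and $\HH_j$ is the set of subvarieties of least degree. Theorem A now gives Particular Case B.

It also gives $c_{r+2}(d)$ in the situation of Theorem C. For $q>r+2$ and $p=O(d^{r+1})$, the group $K_{p,q}$ vanishes by \eqref{eq:K} and the case $(\PP,q-1)$ of Proposition \ref{prop:van}. So $N_p^r$ holds exactly when $p<c_{r+2}(d)$.\qed

\subsection{Proof of Particular Case D}
Put $j=r+1$. For a $j$-dimensional subvariety $Y$ of a polarized abelian variety $(X,\mathcal A)$, the number $\ell(Y)=(\mathcal A^j\cdot Y)/j!$ is a positive integer, since $c_1(\mathcal A)^j/j!$ is an integral class. It is the volume of $Y$ for the flat metric defined by $\mathcal A$.

The class $\xi\in\bw^{2j}H_1(X,\mathbb Z)$ of $Y$ is the integral of its unit tangent multivectors, so $|\xi|\le\ell(Y)$. Since $\xi$ is invariant under the complex structure, $|\xi|^2$ is computed by the integral alternating form of $\mathcal A$. So it is a positive integer. If $\ell(Y)=1$, the tangent space of $Y$ is therefore constant. Thus $\ell(Y)=1$ exactly when $Y$ is a translate of an abelian subvariety on which $\mathcal A$ is principal.

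(a) If $\ell(Y)=1$, then $\chi(A^d|_Y)=d^j$ and $h^j(\OO_Y)=1$. Otherwise $\chi(A^d|_Y)$ has leading coefficient at least $2$. Apply Theorem C.

(b) For $Y\subseteq Z$ with preimage $Y'$ we have $(A^j\cdot Y)/j!=2^{j-1}\ell(Y')$. If $\ell(Y')=1$, then $Y$ is the Kummer variety of a principally polarized abelian variety. In that case $\chi(A^d|_Y)=((2d)^j+2^j)/2$ and $h^j(\OO_Y)=1$. Conclude as in (a).

(c) On the Jacobian of a very general curve $C$, the class of every $j$-cycle is an integer multiple of $[W_j]$. By Debarre's theorem (\cite{De}), the subvarieties of least degree are the translates of $\pm W_j$. These have rational singularities (\cite{Ke}) and are resolved by $\operatorname{Sym}^jC$. So $h^j(\OO_{W_j})=\binom gj$. Riemann--Roch on $\operatorname{Sym}^jC$ (see \cite{Ma}) shows that $\chi(A^d|_{W_j})$ is the coefficient of $z^j$ in $(1+(d-1)z)^g/(1-z)$.\qed

\end{document}
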